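# The classification of Leonard trios: a Leonard theorem for biorthogonal rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the regular Leonard trios in every dimension at least 4. Apart from Leonard pairs, each is determined by a symmetric biquadratic curve, a form of bidegree (2,1), and four of their intersection points. Smooth curves give the elliptic biorthogonal rational functions of Spiridonov and Zhedanov, and singular curves give limits of these. Exactly seven types of lattice occur, including the Bannai–Ito lattice. This yields an analogue of Leonard's duality theorem for biorthogonal rational functions.

## 1. The problem and previous results

Leonard's theorem [4] characterizes the q-Racah polynomials and their limits by duality. Terwilliger [5] recast it as the classification of Leonard pairs. To extend this to rational functions, Crampé, Groenevelt, Labriet, Morey, Vinet and Wagenaar [1] introduced the following notion.

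A **Leonard trio** is a triple $(V,\widetilde V,Z)$ of operators on a complex space of dimension $N+1$ such that:

- $V$ has distinct eigenvalues $y_0,\dots,y_N$, and $K(\xi)=(\widetilde V-\xi)Z$ is tridiagonal in its eigenbasis for all $\xi$;
- $\widetilde V$ has distinct eigenvalues $x_0,\dots,x_N$, and $H(\eta)=Z(V-\eta)$ is tridiagonal in its eigenbasis for all $\eta$.

Some nondegeneracy is necessary, since $Z=0$ always qualifies. We call a trio **regular** if $Z$ is invertible and all the tridiagonal matrices $K(x_m)$ and $H(y_n)$ are irreducible. The standing assumption of [1] is that one specified off-diagonal of each has no zero entry. We require this of both off-diagonals, so the regular trios with $Z=1$ are exactly the Leonard pairs.

Regular trios are preserved by the Möbius transformations
$$(V,\widetilde V,Z)\mapsto\Big(\frac{aV+b}{cV+d},\ \frac{a'\widetilde V+b'}{c'\widetilde V+d'},\ (c'\widetilde V+d')Z(cV+d)\Big).$$
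These and conjugation define **equivalence**.

**Previous results.** The paper [1] poses the classification problem and says that it "seems out of reach". It treats, for generic parameters, the "irreducible" trios built from two q-Racah Leonard pairs, and obtains Wilson's ${}_{10}\phi_9$ functions. It also asks for a Bannai–Ito analogue. Examples of Hahn and Racah type appear in [2, 3].

Spiridonov and Zhedanov [6] constructed self-dual elliptic biorthogonal rational functions, the natural candidates for the top of the rational hierarchy. Rosengren [7] related them to the Sklyanin algebra, and van de Bult and Rains [9] studied their limits. I know of no earlier theorem showing that duality forces these functions.

We solve the classification problem for regular trios, with no assumption on the form of the spectra, the poles or the coefficients. Biquadratic lattices are familiar from [6, 10, 11]. Our operators have the pole-raising property of the rational Heun operators of [12], where the lattice is prescribed in advance.

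## 2. Results

Throughout, $N\ge3$. A form of bidegree $(a,b)$ is a polynomial of degree at most $a$ in $x$ and at most $b$ in $t$, regarded as a curve in $\mathbb P^1\times\mathbb P^1$.

A **lattice curve** is a symmetric form $F$ of bidegree $(2,2)$ containing no line $x=\text{const}$. A **trajectory** is a sequence $(t_j)_{j\in\mathbb Z}$ in $\mathbb P^1$ such that the roots of $F(t_j,\cdot)$ are $t_{j-1},t_{j+1}$. Each point $(t_0,t_1)$ of $F$ determines one.

**Definition.** A **Pearson datum** consists of a lattice curve $F$, a form $\psi$ of bidegree $(2,1)$ having no component in common with $F$, and three trajectories $(x_j),(\alpha_j),(\beta_j)$, finite for $-1\le j\le N+1$, such that:

- **(D1)** The grid $\Gamma=\{x_0,\dots,x_N\}$ has $N+1$ elements, and $\alpha_j,\beta_j\notin\Gamma$ for $1\le j\le N$.
- **(D2)** The six intersection points of $F$ and $\psi$, counted with multiplicity, include
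$$Q_0=(x_0,x_{-1}),\quad Q_N=(x_N,x_{N+1}),\quad Q_\alpha=(\alpha_0,\alpha_1),\quad Q_\beta=(\beta_0,\beta_1).$$
- **(D3)** $(\alpha_1,\alpha_2)\ne(\beta_2,\beta_1)$, and if $\alpha_1=\beta_1$ then $\alpha_2=\beta_2$.

Put
$$\Phi=\frac{\psi}{F},\qquad e_t(x)=\frac1{x-t},\qquad f=\frac{x-\beta_2}{x-\alpha_1},\qquad g=\frac{x-\alpha_2}{x-\beta_1}.$$
By (D2), $\Phi(x_m,\cdot)$ has only simple poles, at the neighbours of $x_m$ in $\Gamma$. Define two tridiagonal operators on functions on $\Gamma$:
$$Lh(x_m)=\sum_{|k-m|=1}\operatorname*{Res}_{t=x_k}\Phi(x_m,t)\ \frac{h(x_k)-h(x_m)}{x_k-x_m},\tag{1}$$
$$Mh=f\,\big(L(gh)-h\,Lg\big)+c\,e_{\alpha_1}h.\tag{2}$$

To specify $c$, note that $p_\alpha=(x-\alpha_2)\Phi(x,\alpha_1)$ and $p_\beta=(x-\beta_2)\Phi(x,\beta_1)$ are polynomials of degree at most 1. Set
$$d(x,t)=\frac{(x-\beta_2)(t-\alpha_2)\Phi(x,t)-(\beta_1-\alpha_2)p_\beta(x)}{t-\beta_1},$$
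which has a removable singularity at $t=\beta_1$. If $\alpha_1\neq\beta_1$, let
$$c=\frac{(\beta_1-\alpha_2)p_\beta(\alpha_1)-(\alpha_1-\beta_2)p_\alpha(\alpha_1)}{\alpha_1-\beta_1}.$$
If $\alpha_1=\beta_1$, let $c=-\lim_{x\to\alpha_1}d(x,\alpha_1)$. The proof of Lemma 5 shows that this limit exists.

The datum is **nondegenerate** if the pencil $\operatorname{span}(L,M)$ has exactly $N+1$ singular members up to scale, all irreducible. This is an open condition, made explicit by (7) below. The **trio of the datum** is $(Z^{-1}L,\ x,\ Z)$, where $Z$ is any invertible member of the pencil. Different choices of $Z$ give equivalent trios.

**Theorem 1 (classification).** *Up to equivalence, the regular Leonard trios are exactly the Leonard pairs $(V,\widetilde V,1)$ and the trios of nondegenerate Pearson data.*

**Theorem 2 (the families).**

(a) *If $F$ is smooth, the overlap coefficients of the trio are the elliptic biorthogonal rational functions of Spiridonov and Zhedanov.*

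(b) *The trio of every nondegenerate datum is a limit of trios with smooth $F$.*

(c) *In a regular trio, the sequence $x_m$ is a Möbius image of one of*
$$\wp(s+m\hbar),\quad sq^m+s^{-1}q^{-m},\quad (s+m)^2,\quad q^m,\quad m,\quad (-1)^m(s+m),\quad (sq^m)^{(-1)^m}.$$

(d) *Take any lattice curve and three trajectories whose terms of index $-1,\dots,N+1$ are finite and all distinct. If $F$ is reducible, assume that $(\alpha_1,\alpha_0)$ and $(\beta_0,\beta_1)$ lie on different components. Then the forms $\psi$ through the four points in (D2) make up a pencil, whose general member gives a nondegenerate datum. In particular, all seven lattices occur.*

For the function-theoretic version, call a tridiagonal pencil $K(\xi)=X-\xi Z$ of size $N+1$ an **$R_{II}$ system** (cf. [13]) if $\det K$ has exactly $N+1$ zeros $x_m\in\mathbb C$ and each $K(x_m)$ is irreducible. The left and right null vectors of $K(x_m)$ have entries $R_n(x_m)$ and $S_n(x_m)$, where
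$$R_n(x)=\frac{(-1)^nP_n(x)}{\prod_{j=1}^nK_{j,j-1}(x)},\qquad S_n(x)=\frac{(-1)^nP_n(x)}{\prod_{j=1}^nK_{j-1,j}(x)}$$
and $P_n$ is the leading principal minor of order $n$. Write $\doteq$ for equality up to a nonzero factor depending only on $m$ and one depending only on $n$.

**Theorem 3 (Leonard's theorem for rational functions).** *Let $K,K^*$ be $R_{II}$ systems with spectra $(x_m),(y_n)$. Then*
$$R_n(x_m)\doteq R_m^*(y_n)\quad\text{and}\quad S_n(x_m)\doteq S^*_m(y_n)\tag{3}$$
*if and only if, after rescaling columns, $K$ and $K^*$ are the matrices $K$ and $H^T$ of a regular Leonard trio. Thus Theorem 1 lists all such dual systems.*

**Proposition 4.** *The second condition in (3) cannot be dropped. For $N=4$, there are systems satisfying the first condition whose spectra and overlap matrix come from no regular trio.*

We do not treat non-regular trios or $N\le2$. We also leave open the classification under the first condition of (3) alone.

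## 3. Operators on rational functions

Put $A_n=\prod_{j=1}^n(x-\alpha_j)$ and
$$\mathcal A_n=\{p/A_n:\deg p\le n\},\qquad \mathcal A'_n=\{p/A_{n+1}:\deg p\le n\},\qquad \mathcal A'_{-1}=0.$$
Define $\mathcal B_n,\mathcal B_n'$ in the same way from the $\beta_j$. We use the same symbols for their restrictions to $\Gamma$. We often use the fact that a polynomial of degree at most $N$ is determined by its values on $\Gamma$.

A smooth lattice curve is an elliptic curve $\mathbb C/\Lambda$. The involution preserving $x$ and the symmetry $(x,t)\mapsto(t,x)$ both have fixed points. We may therefore take them to be $s\mapsto-s$ and $s\mapsto-s-\hbar$. The curve is then parametrized by $(\mathsf x(s),\mathsf x(s+\hbar))$, where $\mathsf x$ is an even elliptic function of order two. Its trajectories are $\mathsf x(s+j\hbar)$. By Abel's theorem and a dimension count, the forms $\psi$ cut out exactly the sextuples of points with sum $-2\hbar$.

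For a rational function $h$, define
$$\mathbf Lh(x)=\sum_{t:\,F(x,t)=0}\operatorname*{Res}_t\ \Phi(x,t)\frac{h(t)-h(x)}{t-x}.$$
Define $\mathbf M$ by (2) with $\mathbf L$ in place of $L$. Let $\mathbf M'$ and $c'$ be obtained by exchanging $\alpha$ and $\beta$. The residue theorem, followed by the partial fraction expansion of $ge_t$, gives
$$\mathbf L1=0,\qquad \mathbf Le_t=\frac{\Phi(x,t)}{x-t},\qquad \mathbf Me_t=\frac{d(x,t)+c}{(x-\alpha_1)(x-t)}.\tag{4}$$

**Lemma 5.** *Let $0\le n<N$.*

(a) *Suppose a lattice curve $F$ and a form $\psi$ have no common component, and $(\alpha_j)$ is a trajectory, finite for $0\le j\le N$, with $\psi(\alpha_0,\alpha_1)=0$. Then $\mathbf L\mathcal A_n\subset\mathcal A_n'$.*

(b) *For a Pearson datum, $\mathbf M\mathcal A_n\subset\mathcal A'_n$, $\mathbf M'\mathcal B_n\subset\mathcal B'_n$, and*
$$f\,\mathbf Lg-g\,\mathbf Lf=c\,e_{\alpha_1}-c'e_{\beta_1}.\tag{5}$$
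*Moreover, for some $(a,b)\ne(0,0)$ depending on $n$,*
$$(a\mathbf L+b\mathbf M)\mathcal A_n\subset\mathcal A'_{n-1},\qquad (a\mathbf L+b\mathbf M')\mathcal B_n\subset\mathcal B'_{n-1}.$$

*Proof.* The grid plays no role here. First assume that the configuration is *generic*: $F$ is smooth, and all $\alpha_j,\beta_j$ with $0\le j\le N+1$ are distinct.

By (4), $\mathbf Le_{\alpha_j}$ vanishes at infinity and has at most simple poles at $\alpha_{j-1},\alpha_j,\alpha_{j+1}$. The pole at $\alpha_0$ cancels. This proves (a).

The function $\mathbf Me_{\alpha_j}$ has the additional denominator $x-\alpha_1$. No double pole results. For $j=1$ this is because $c=-d(\alpha_1,\alpha_1)$, and for $j=2$ because $d(x,\alpha_2)$ is a polynomial. Since $\mathbf M1=ce_{\alpha_1}$, we get $\mathbf M\mathcal A_n\subset\mathcal A'_n$. The statement for $\mathbf M'$ is symmetric.

The left side of (5) is
$$\frac{(\beta_1-\alpha_2)p_\beta(x)-(\alpha_1-\beta_2)p_\alpha(x)}{(x-\alpha_1)(x-\beta_1)},$$
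and the right side is its partial fraction expansion.

Let $z(x,t)=f(x)g(t)$. For $n\geq1$, the residue of $\mathbf Me_{\alpha_n}$ at $\alpha_{n+1}$ is $z(\alpha_{n+1},\alpha_n)$ times that of $\mathbf Le_{\alpha_n}$. The corresponding ratio for $\mathbf M'$ is $z(\beta_n,\beta_{n+1})$. On $F$, the function $z$ has just two simple poles, $(\alpha_1,\alpha_0)$ and $(\beta_0,\beta_1)$. Translating them by $-n\hbar$ and $n\hbar$ preserves their sum. Abel's theorem therefore gives
$$\eta_n:=z(\alpha_{n+1},\alpha_n)=z(\beta_n,\beta_{n+1}).\tag{6}$$
Take $(a,b)=(-\eta_n,1)$ for $n\geq1$, and $(1,0)$ for $n=0$.

In general, perturb $(F,\psi)$ to a general pair. Any two of its six intersection points give a generic configuration. By conservation of intersection numbers and (D2), we may choose two of them tending to $Q_\alpha$ and $Q_\beta$. For (a) only one is needed. The trajectories converge, since $F$ contains no vertical line.

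The constants $c,c'$ also converge. This is clear if $\alpha_1\ne\beta_1$. Otherwise $\alpha_1\ne\alpha_2$ by (D3). The generic functions $(x-\alpha_2)d(x,\alpha_1)$ are polynomials of degree at most 2. They converge pointwise off a finite set, hence coefficientwise, and we evaluate at $\alpha_1$.

Each asserted inclusion says that certain functions are polynomials of bounded degree, so it passes to the limit. For $(a:b)$, take a convergent subsequence in $\mathbb P^1$. ∎

The next lemma compares $\mathbf L$ with $L$. It needs only that $\Gamma$ is a segment of a trajectory and that $\psi(Q_0)=\psi(Q_N)=0$.

**Lemma 6.** *Let $h$ be rational and regular on $\Gamma$. Then $\mathbf Lh=Lh$ at $x_1,\dots,x_{N-1}$, and also at $x_0$ if $h$ is regular at $x_{-1}$.*

*Suppose $h$ has a pole of order $r\ge1$ at $x_{-1}$, and $x_{-2}\ne x_0$. Let $\mu$ be the intersection multiplicity of $F$ and $\psi$ at $Q_0$. Then $\mathbf Lh$ is regular at $x_0$ if $r\le\mu$, and equals $Lh$ there if and only if $r<\mu$. The same statements hold at the end $x_N$.*

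*Proof.* The first assertion follows by writing $\mathbf Lh$ as a contour integral around the roots of $F(x,\cdot)$.

For the second, $x_{-1}\notin\Gamma$, so near $x_0$ the roots form two branches $t_\pm(x)$ through $x_{\pm1}$. The branch $t_+$ contributes $Lh(x_0)$ at $x_0$. Since $x_{-2}\neq x_0$, the function $t_-(x)-x_{-1}$ has a simple zero at $x_0$. So the other contribution,
$$\frac{\psi(x,t_-)}{F_t(x,t_-)}\cdot\frac{h(t_-)-h(x)}{t_--x},$$
has order exactly $\mu-r$. ∎

## 4. Nondegenerate data give regular trios

Suppose $x_{-1}=\alpha_j$ with $1\le j<N$. Then $\{x_0,x_{-2}\}=\{\alpha_{j-1},\alpha_{j+1}\}$. By (D1), $j=1$, $Q_\alpha=Q_0$ and $x_{-2}\ne x_0$. The same holds for $\beta$ and for the other end. Hence (D2) and Lemma 6 give $\mathbf Lh=Lh$ on $\Gamma$ for all $h\in\mathcal A_{N-1}\mathcal B_{N-1}$. So Lemma 5 holds for the matrices $L,M,M'$.

Since $L1=0$, nondegeneracy makes $L$ irreducible. Choose nonzero weights with $w_mL_{m,m+1}=w_{m+1}L_{m+1,m}$. Let $\dagger$ denote the adjoint for the bilinear form
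$$\langle\phi,\chi\rangle=\sum_m w_m\phi(x_m)\chi(x_m).$$
Then $L^\dagger=L$, and $M^\dagger=M'$ by (5).

An invertible member $Z$ of the pencil maps $\mathcal A_n$ onto $\mathcal A_n'$ for $n<N$, and $Z^\dagger$ maps $\mathcal B_n$ onto $\mathcal B'_n$. Thus $V=Z^{-1}L$ preserves the flag $(\mathcal A_n)$, and $V'=(Z^\dagger)^{-1}L$ preserves $(\mathcal B_n)$.

These operators have the same simple spectrum. By the last part of Lemma 5, they have the same eigenvalue on the $n$th quotient of their flags for $n<N$, hence also for $n=N$. Their eigenvectors $v_n\in\mathcal A_n\setminus\mathcal A_{n-1}$ and $r_n\in\mathcal B_n\setminus\mathcal B_{n-1}$ can therefore be normalized so that $\langle r_k,Zv_n\rangle=\delta_{kn}$. It follows that
$$K_{kn}(\xi)=\langle Z^\dagger r_k,(x-\xi)Zv_n\rangle.$$

For $n<N$ we have $Zv_n\in\mathcal A'_n\setminus\mathcal A'_{n-1}$. So $(x-\xi)Zv_n$ lies in $\mathcal A_{n+1}$, and it lies in $\mathcal A_n$ only when $\xi=\alpha_{n+1}$. Thus $K_{kn}=0$ for $k>n+1$, and $K_{n+1,n}$ has no zero on $\Gamma$. The same argument for $Z^\dagger r_k$ treats the entries above the diagonal.

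Finally, $H(\eta)=L-\eta Z$ is tridiagonal, and it is irreducible at each eigenvalue by nondegeneracy. Hence $(V,x,Z)$ is a regular trio. ∎

**Explicit formulas.** Let $\tau_k=\prod_{j=0}^{k-1}(x-x_j)/A_k$ and $\tau'_k=\tau_k/(x-\alpha_{k+1})$, each rescaled to equal 1 at $x_k$. For $k=N$ put $\tau'_N=\tau_N$ instead. For $Y$ in the pencil, $Y\tau_k$ vanishes at $x_0,\dots,x_{k-2}$, and it lies in $\mathcal A_k'$ if $k<N$. Hence $Y\tau_k=Y_{k-1,k}\tau'_{k-1}+\pi_k(Y)\tau'_k$, and
$$\pi_k(Y)=Y_{kk}+Y_{k,k+1}\tau_k(x_{k+1})-Y_{k-1,k}\tau'_{k-1}(x_k),\qquad \det Y=\prod_{k=0}^N\pi_k(Y).\tag{7}$$
Terms with indices out of range are omitted. If $Y$ is the member with $\pi_n(Y)=0$, then for every family
$$v_n(x)\propto\sum_{k=0}^n(-1)^k\Big(\prod_{j=0}^{k-1}\frac{\pi_j(Y)}{Y_{j,j+1}}\Big)\tau_k(x).$$

## 5. Regular trios give data

Let $(V,\widetilde V,Z)$ be regular. The main idea is to show that too many discrete Wronskians lie in a small space. Green's formula then turns a linear relation among them into the curve $F$.

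### Step 1. The function model

Identify the underlying space with functions on $\Gamma=\{x_0,\dots,x_N\}$, so that $\widetilde V$ is multiplication by $x$. For $1\le n\le N$, let $\alpha_n$ and $\beta_n$ be the roots in $\mathbb P^1$ of $K_{n,n-1}(\xi)$ and $K_{n-1,n}(\xi)$. They lie outside $\Gamma$, and after an equivalence they are finite. We call them the *poles*.

Let $v_n$ be the eigenvectors of $V$, and put $u_n=Zv_n$. Let $\hat v_n,\hat u_n$ be the dual bases for the pairing $\sum_m\phi(x_m)\chi(x_m)$. Then
$$(x-\xi)u_n=\sum_kK_{kn}(\xi)v_k,\qquad (x-\xi)\hat v_n=\sum_kK_{nk}(\xi)\hat u_k.\tag{8}$$

Setting $\xi=x$ in the first relation gives a three-term recurrence for the $v_n$. It shows that $v_0$ has no zero on $\Gamma$, so we rescale coordinates to make $v_0=1$. It then shows that $v_0,\dots,v_n$ span $\mathcal A_n$. Setting $\xi=\alpha_{n+1}$ shows that $u_0,\dots,u_n$ span $\mathcal A_n'$ for $n<N$.

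By the same argument applied to the second relation, $w=\hat u_0$ has no zero, and the functions $\hat u_n/w$ and $\hat v_n/w$ span the flags $\mathcal B_n$ and $\mathcal B'_n$. Use $w$ to define $\langle\, ,\rangle$ and $\dagger$ as in Section 4. We have $H(\eta)v_n=(y_n-\eta)u_n$ and $H(\eta)^T\hat u_n=(y_n-\eta)\hat v_n$.

Put $L=H(y_0)$. Its kernel consists of the constants, and $L^\dagger1=0$. For $n<N$,
$$Z\mathcal A_n=\mathcal A'_n,\qquad L\mathcal A_n=\mathcal A_n'\cap1^\perp,\qquad \langle Z1,1\rangle=1.\tag{9}$$
The same statements hold for the adjoints with $\mathcal B$ in place of $\mathcal A$.

### Step 2. Green's formula

A tridiagonal $Y$ with $Y1=Y^\dagger1$ is self-adjoint, because a skew-symmetric tridiagonal matrix with zero row sums vanishes. In particular, $L=L^\dagger$. Write
$$[\phi,\chi](x,t)=\frac{\phi(x)\chi(t)-\chi(x)\phi(t)}{x-t}.$$
For self-adjoint tridiagonal $Y$ and $m<N$, cancellation of antisymmetric terms gives
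$$\sum_{j\le m}w_j(\phi\,Y\chi-\chi\,Y\phi)(x_j)=w_mY_{m,m+1}(x_m-x_{m+1})\,[\phi,\chi](x_m,x_{m+1}).\tag{10}$$
We call the pairs $(x_m,x_{m+1})$ *edges*. The next lemma adapts an argument of Nomura and Terwilliger [14].

**Lemma 7.** *A tridiagonal $Y$ with $Y1\in\mathcal A_0'$, $Y\mathcal A_1\subset\mathcal A_1'$ and $Y^\dagger1\in\mathcal B_0'$ lies in $\operatorname{span}(Z,L)$.*

*Proof.* Subtract a multiple of $Z$ to get $Y1=0$. Then $Y^\dagger1\in\mathcal B_0'\cap1^\perp=0$, so $Y$ is self-adjoint. By (9), we can subtract a multiple of $L$ to get $Yv_1=0$ as well. Since $v_1$ is injective on $\Gamma$, (10) shows that $Y$ is diagonal. Hence $Y=0$. ∎

### Step 3. Finding the curve

Unless the trio is equivalent to a Leonard pair, we construct a nonzero symmetric form $F$ of bidegree $(2,2)$ vanishing at all edges, at $(\alpha_1,\alpha_2)$ and at $(\beta_1,\beta_2)$.

**Case I: $\alpha_1\ne\beta_1$.** If $(\alpha_1,\alpha_2)=(\beta_2,\beta_1)$, then $\mathcal A_1'=\mathcal B_1'$. By (9), $L\mathcal A_1=L\mathcal B_1$, so $\mathcal A_1=\mathcal B_1$, which is false. Thus (D3) holds. Exchanging the roles of $\alpha$ and $\beta$ if necessary, assume $A_2(\beta_1)\ne0$.

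For $\phi$ in the two-dimensional space $(x-\beta_2)\mathcal A_1'\subset\mathcal A_2$, (9) gives
$$\phi\,Le_{\beta_1}-e_{\beta_1}L\phi\in\Big\{\frac{p}{(x-\beta_1)A_3}:\deg p\le3\Big\}.$$
The subspace $\mathcal A'_2$ has codimension one in this space. So for some $\phi\ne0$, the left side lies in $\mathcal A_2'$. It is orthogonal to 1, and hence equals $Lh$ for some $h\in\mathcal A_2$.

By (10), $[\phi,e_{\beta_1}]=[1,h]$ at every edge. With $D=(x-\beta_1)A_2$, put
$$F=[D\phi,A_2]-[D,Dh].$$
All four entries are polynomials of degree at most 3. So $F$ is symmetric of bidegree $(2,2)$, and it vanishes at the edges. It vanishes at $(\alpha_1,\alpha_2)$ because each bracket has an entry divisible by $A_2$. Finally,
$$F(\beta_1,t)=A_2(\beta_1)A_2(t)\phi(t)$$
is nonzero and divisible by $t-\beta_2$.

**Case II: $\alpha_1=\beta_1$.** By (9), $Z1=Z^\dagger1$, so the whole pencil is self-adjoint. Hence $\mathcal A_1'=Z\mathcal A_1=Z^\dagger\mathcal B_1=\mathcal B'_1$, which gives $\alpha_2=\beta_2$.

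If $\alpha_1=\alpha_2$, Lemma 7 puts multiplication by $e_{\alpha_1}$ in the pencil. Then $(\widetilde V-\alpha_1)Z(aV+b)=1$ for some $a,b$, so the trio is equivalent to a Leonard pair. From now on assume $\alpha_1\ne\alpha_2$, so that (D3) holds.

Put $\ell_j=(x-\alpha_j)(t-\alpha_j)$, so that $[1,e_{\alpha_j}]=1/\ell_j$. The operator $Y=H(y_2)$ maps $\mathcal A_2$ into $\mathcal A_1'$. Therefore
$$Ye_{\alpha_2}-e_{\alpha_2}Y1\in\mathcal A_1'\cap1^\perp=\mathbb C\,Le_{\alpha_1}.$$
By (10) and irreducibility, after rescaling $Y$ we have
$$\frac{Y_{m,m+1}}{L_{m,m+1}}=\frac{\ell_2}{\ell_1}(x_m,x_{m+1})=f(x_m)f(x_{m+1}).\tag{11}$$

We claim that $\alpha_2\ne\alpha_3$. Consecutive ratios in (11) differ, so the roots of consecutive entries $H_{m,m+1}(\eta)$ differ. By self-adjointness, these roots form both pole sequences of the regular trio $(\widetilde V^T,V^T,Z^T)$. That trio is therefore also in Case II, with its first two poles distinct. Applying the same reasoning to it shows that consecutive $\alpha_j$ differ.

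Now consider four functions:

- $\phi Y\chi-\chi Y\phi$, for the three pairs from a basis of $\mathcal A_2$;
- $\phi L\chi-\chi L\phi$, for a basis $\phi,\chi$ of $(x-\alpha_3)\mathcal A_1'$.

All four lie in $\{p/A_2^2:\deg p\le3\}\cap1^\perp$. This space has dimension 3, because $Z1\notin1^\perp$. So they satisfy a nontrivial linear relation.

The bracket identifies $\Lambda^2\mathcal A_2$ with the symmetric $(1,1)$-forms divided by $\ell_1\ell_2$. For the fourth function, the bracket is a nonzero multiple of $\ell_3/(\ell_1\ell_2)$. By (10) and (11), the relation says that
$$F=\ell\,\ell_2+\gamma\,\ell_1\ell_3$$
vanishes at all edges, where $\ell$ is a symmetric $(1,1)$-form and $(\ell,\gamma)\ne(0,0)$. Since $\alpha_2\ne\alpha_1,\alpha_3$, we have $F\ne0$. Also, $F(x,\alpha_2)$ is a multiple of $(x-\alpha_1)(x-\alpha_3)$.

### Step 4. Finding $\psi$

For fixed $x\in\Gamma$, the function $(x-t)F(x,t)\,(Le_t)(x)$ is a polynomial in $t$, since $F$ vanishes at the edges. Its degree is at most 1, since $L1=0$.

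By (9), at $t=\alpha_1$ it is the restriction to $\Gamma$ of a polynomial of degree at most 2 in $x$. The same is true at a second value: $t=\beta_1$ in Case I, and $t=\alpha_2$ in Case II. Linear interpolation in $t$ gives a form $\psi$ of bidegree $(2,1)$ with
$$(x-t)F(x,t)\,(Le_t)(x)=\psi(x,t)\qquad(x\in\Gamma).\tag{12}$$

This identity is Möbius covariant. For affine maps this is clear. Under inversion, $L$ is replaced by $\widetilde VL$, while $F$ and $\psi$ become $x^2t^2F(1/x,1/t)$ and $x^2t\,\psi(1/x,1/t)$. We may therefore assume that the finitely many points used below are finite.

### Step 5. $F$ is a lattice curve

Suppose instead that $F=(x-a)(t-a)G$, where $G$ is symmetric of bidegree $(1,1)$.

If $G$ is a multiple of $(x-b)(t-b)$, every edge contains $a$ or $b$. Since $N\ge3$, both lie in $\Gamma$. This contradicts $F(\alpha_1,\alpha_2)=0$.

Otherwise $G$ is the graph of a Möbius involution $\iota$. It cannot contain two adjacent edges, so $a\in\Gamma$, and hence $\iota\alpha_1=\alpha_2$. By (12), $x-a$ divides $\psi$. For $t$ near $\alpha_1$ or $\alpha_2$, we get
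$$Le_t=\frac{l_t(x)}{(x-t)(x-\iota t)}\quad\text{on }\Gamma\setminus\{a\},$$
with $l_t$ linear in $x$ and holomorphic in $t$. So every element of $L\mathcal A_2$ agrees on $\Gamma\setminus\{a\}$ with an element of $\mathcal A_1'$. If $\alpha_1=\alpha_2$, this follows by differentiating in $t$ and using $\iota'(\alpha_1)=-1$. Elements of $\mathcal A_2'$ are determined by three values, so $L\mathcal A_2\subset\mathcal A_1'$. This contradicts (9).

Thus $F$ is a lattice curve, and $\Gamma$ extends to a trajectory. By (12), $\psi(x_0,t)$ is a multiple of $F(x_0,t)/(t-x_1)$. So $\psi(Q_0)=0$, and likewise $\psi(Q_N)=0$. Taking residues in (12) shows that $L$ is given by (1).

Every component of $F$ passes through $(x_1,x_0)$ or $(x_1,x_2)$. At these points $\psi\ne0$, because $L$ is irreducible. So $F$ and $\psi$ have no common component.

### Step 6. The poles form trajectories

Let $(a_j)$ be the trajectory with $a_1=\alpha_1$ and $a_2=\alpha_2$, and put $Q_\alpha=(a_0,a_1)$. Write $Le_{\alpha_1}=l/A_2$ with $l$ linear. By (12),
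$$\psi(x,\alpha_1)=l(x)F(x,\alpha_1)/(x-\alpha_2)$$
on $\Gamma$, hence identically. So $\psi(Q_\alpha)=0$, and $\mathbf Le_{\alpha_1}=Le_{\alpha_1}$ on all of $\Gamma$. Lemma 6 gives:
$$\text{if }Q_\alpha\in\{Q_0,Q_N\},\text{ the intersection multiplicity there is at least }2.\tag{13}$$

Assume $a_j=\alpha_j$ for $1\le j\le n$, where $2\le n<N$. By Step 1 and Lemma 5(a),
$$Lv_n=\frac{p}{A_n\,(x-\alpha_{n+1})},\qquad \mathbf Lv_n=\frac{\tilde p}{A_n\,(x-a_{n+1})},$$
where $\deg p,\deg\tilde p\le n$ and $p(\alpha_{n+1})\ne0$.

If $x_{-1}=\alpha_j$ with $j\le n$, then either $j=1$ and $x_0=a_0$, or $j=n$ and $x_0=a_{n+1}$. In both cases $x_{-2}\ne x_0$. The same holds at the other end. By (13) and Lemma 6, $\mathbf Lv_n$ is regular on $\Gamma$, and equals $Lv_n$ on $\Gamma\setminus\{a_{n+1}\}$.

If $a_{n+1}\in\Gamma$, regularity gives $\mathbf Lv_n\in\mathcal A'_{n-1}$. Agreement at $N\ge n+1$ points then gives $Lv_n\in\mathcal A'_{n-1}$, which is false. So the two functions agree on all of $\Gamma$, and
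$$(x-a_{n+1})\,p=(x-\alpha_{n+1})\,\tilde p.$$
Hence $a_{n+1}=\alpha_{n+1}$. By induction, the $\alpha_j$ lie on a trajectory. By symmetry, so do the $\beta_j$. Thus (D1) holds.

### Step 7. Multiplicities

In Case I we have $Q_\alpha\ne Q_\beta$, so (D2) follows from (13) and its analogue for $\beta$.

In Case II we have $Q_\alpha=Q_\beta$ and $f=g$. By (11), $Y$ has the form (2), with some constant $c_1$ in place of $c$. By (4), the corresponding operator $\mathbf Y$ on rational functions satisfies
$$\mathbf Ye_{\alpha_1}=\frac{C(x)}{(x-\alpha_1)^2F(x,\alpha_1)},$$
where
$$C=\Big((p_\alpha+c_1)F+(\alpha_1-\alpha_2)\big((x-\alpha_2)\psi_t-p_\alpha F_t\big)\Big)\Big|_{t=\alpha_1}$$
has degree at most 3. Write $F(x,\alpha_1)=\kappa(x-\alpha_0)(x-\alpha_2)$. Then
$$\kappa\,C(\alpha_0)=(\alpha_1-\alpha_2)(F_x\psi_t-\psi_xF_t)(Q_\alpha).$$
So $C(\alpha_0)=0$ exactly when the intersection multiplicity at $Q_\alpha$ is at least 2.

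On the other hand, $Ye_{\alpha_1}=l_1/A_2$ with $l_1$ linear. Lemma 6 gives
$$C=\kappa\,l_1\,(x-\alpha_0)(x-\alpha_1)\quad\text{on }\Gamma\setminus\{\alpha_0\}.$$
If $\alpha_0\in\Gamma$, then $Q_\alpha\in\{Q_0,Q_N\}$, and (13) shows that this equality holds at $\alpha_0$ too. In either case it holds on $\Gamma$, hence identically. So the multiplicity at $Q_\alpha$ is at least 2.

It also follows that $\mathbf Ye_{\alpha_1}=Ye_{\alpha_1}$ on $\Gamma$, and therefore $\mathbf L(fe_{\alpha_1})=L(fe_{\alpha_1})$ on $\Gamma$. The function $fe_{\alpha_1}$ has a double pole at $\alpha_1$. So if $Q_\alpha\in\{Q_0,Q_N\}$, Lemma 6 gives multiplicity at least 3. This proves (D2).

### Step 8. The pencil

We now have a Pearson datum with irreducible $L$. By the first two paragraphs of Section 4, its operator $M$ satisfies the hypotheses of Lemma 7. So $M\in\operatorname{span}(Z,L)$.

Off the diagonal, $M_{mk}=f(x_m)g(x_k)L_{mk}$. If $M$ were a multiple of $L$, then $f(x_0)=f(x_2)$ and $g(x_0)=g(x_2)$. Both $f$ and $g$ would be constant, contrary to (D3).

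Hence $\operatorname{span}(L,M)=\operatorname{span}(Z,ZV)$, and $V=y_0+Z^{-1}L$. Regularity of the trio makes the datum nondegenerate. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

**(a)** Use the parametrization of Section 3, and put $\Psi(s)=\psi(\mathsf x(s),\mathsf x(s+\hbar))$. By (D2), its zeros can be written as $-a_1,\dots,-a_5,-a_6-\hbar$, where
$$\sum_i a_i=\hbar,\qquad a_1+a_2=-N\hbar,$$
$$x_m=\mathsf x(s_m),\quad s_m=a_1+m\hbar,\qquad \alpha_j=\mathsf x(j\hbar-a_5),\qquad \beta_{j+1}=\mathsf x(j\hbar-a_6).$$
The differential $dx/F_t$ is holomorphic, so $F_t$ is a constant multiple of $\mathsf x'(s)$. By (1),
$$\frac{w_{m+1}}{w_m}=\frac{\Psi(s_m)\,\mathsf x'(s_{m+1})}{\Psi(-s_{m+1})\,\mathsf x'(s_m)}.$$
Factor $\Psi$, $\mathsf x'$ and $\mathsf x-\beta_1$ into Weierstrass sigma functions. The factors coming from the poles of $\mathsf x$ cancel, leaving
$$\frac{w_m}{x_m-\beta_1}=\text{const}\cdot\sigma(2a_1+2m\hbar)\prod_{i=1}^6\prod_{j=0}^{m-1}\frac{\sigma(a_1+a_i+j\hbar)}{\sigma(a_1-a_i+(j+1)\hbar)}.$$
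This is the Frenkel–Turaev weight.

The function $v_n\in\mathcal A_n$ is determined up to scale by orthogonality, for this weight, to $(x-\beta_1)\mathcal B'_{n-1}$. The Spiridonov–Zhedanov functions are precisely the biorthogonal rational functions for this weight, with pole sequences $\mathsf x(j\hbar-a_5)$ and $\mathsf x(j\hbar-a_6)$, $j\ge1$. See [6] and [8, §2.6].

**(b)** Consider the variety of pairs $(F,\psi)\in\mathbb P^5\times\mathbb P^5$ with no common component, together with an ordering of their six intersection points. It has pure dimension 10, since transversal pairs are dense in it by conservation of intersection numbers.

Near our datum, impose the condition that the trajectory starting from $Q_0$ reaches $Q_N$ at the prescribed index. The point $Q_N$ is smooth on $F$: otherwise $x_{N+1}=x_{N-1}$ and $x_{N-2}=x_N$. So this condition is locally one equation, and every local component of its solution set has dimension at least 9.

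For fixed $F$, the solutions have dimension at most 4: one for $Q_0$, and three for $\psi$ through two distinct points. Singular curves therefore contribute dimension at most 8, and smooth curves are dense among the solutions. On a smooth curve, $Q_\alpha$ and $Q_\beta$ can be moved freely.

Our datum is thus a limit of generic elliptic data. The operators $L$ converge by their contour integral formula, and the constants $c$ converge as in Lemma 5. Nondegeneracy is open, so (b) follows.

**(c)** For Leonard pairs this is known [5]. A smooth $F$ gives the first lattice.

If $F$ has a singular point on the diagonal, move it to $(\infty,\infty)$. Then, up to scale,
$$F=x^2+t^2-b_1xt-b_2(x+t)-b_3,$$
so $x_{m+1}+x_{m-1}=b_1x_m+b_2$. The injective solutions give the next five lattices.

If $F$ has a singular point off the diagonal, move it to $(0,\infty)$. Then $F$ is a quadratic polynomial in $xt$. After scaling, $F=(xt-q)(xt-q^{-1})$, which gives the last lattice.

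**(d)** Distinctness of the terms makes $F$ reduced and the relevant points $(t_j,t_{j\pm1})$ smooth. The curve has arithmetic genus one and trivial dualizing sheaf. It is irreducible or a union of two $(1,1)$-curves. Restriction identifies forms of bidegree $(2,1)$ with sections of $\mathcal O_F(2,1)$.

The bundle
$$\mathcal L=\mathcal O_F(2,1)(-Q_0-Q_N-Q_\alpha-Q_\beta)$$
has degree 2, and nonnegative degree on each component. Indeed, if symmetry exchanges the components, then $Q_0$ and $Q_N$ lie on different ones. If it preserves them, then $Q_\alpha$ and $Q_\beta$ do.

Riemann–Roch gives $h^0(\mathcal L)=2$ and $h^0(\mathcal L(-Q))=1$ for every smooth point $Q$. So a general $\psi$ contains no component of $F$, and avoids any given finite set of other smooth points. In particular, $L$ is irreducible and $\psi(\alpha_{n+1},\alpha_n)\ne0$ for $0\le n\le N$.

By the computation in Lemma 5, $M-\eta L$ is triangular from the basis $1,e_{\alpha_1},\dots,e_{\alpha_N}$ to the basis $e_{\alpha_1},\dots,e_{\alpha_{N+1}}$. With $\kappa$ as in Step 7, its first diagonal entry is
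$$c=\frac{(\alpha_1-\beta_2)\,\psi(\alpha_1,\alpha_0)}{\kappa(\alpha_1-\alpha_0)(\beta_1-\alpha_0)}\neq0.$$
The others are nonzero multiples of $\eta_n-\eta$, where
$$\eta_n=\frac{(\alpha_{n+1}-\beta_2)(\alpha_n-\alpha_2)}{(\alpha_{n+1}-\alpha_1)(\alpha_n-\beta_1)},\qquad 1\le n\le N.$$

The function $z$ has degree two and is nonconstant on each component. Identity (6) holds by continuity, so the two points in it make up the whole fibre over $\eta_n$. Hence the $\eta_n$ are finite, distinct, and different from all ratios $M_{m,m\pm1}/L_{m,m\pm1}=z(x_m,x_{m\pm1})$. This is nondegeneracy. ∎

**Example (Bannai–Ito rational functions).** For general $s,a,b$, part (d) applies to
$$F=(x+t)^2-1,\quad x_m=(-1)^m(s+m),\quad \alpha_j=(-1)^j(a+j),\quad \beta_j=-(-1)^j(b+j).$$
Here $2/(\eta_n-1)$ equals $-n$ for even $n$, and $n+a+b+1$ for odd $n$. This gives bispectral rational functions with both spectra of Bannai–Ito type.

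## 7. Duality

**Proof of Theorem 3.** Let $\mathsf R,\mathsf S$ be the matrices whose $m$th rows are the left and right null vectors of $K(x_m)$. Define $\mathsf R^*,\mathsf S^*$ likewise for $K^*=X^*-\eta Z^*$. Since the spectra are simple, $\mathsf RZ\mathsf S^T$ and $\mathsf R^*Z^*\mathsf S^{*T}$ are invertible diagonal matrices.

The first condition in (3) says that, after rescaling null vectors, $\mathsf R=\mathsf R^{*T}=:W$. Then
$$WX=\operatorname{diag}(x_m)\,WZ,\qquad X^{*T}W=Z^{*T}W\operatorname{diag}(y_n).\tag{14}$$
Also $WZ\doteq(\mathsf S^T)^{-1}$ and $Z^{*T}W\doteq(\mathsf S^*)^{-1}$. So the second condition in (3) is equivalent to $WZ\doteq Z^{*T}W$. Rescaling the columns of $K$ and $K^*$ makes this an equality.

Put $V=\operatorname{diag}(y_n)$ and $\widetilde V=W^{-1}\operatorname{diag}(x_m)W$. Then
$$(\widetilde V-\xi)Z=K(\xi),\qquad WZ(V-\eta)W^{-1}=K^*(\eta)^T.$$
So $(V,\widetilde V,Z)$ is a regular trio. Conversely, the transition matrix $W$ of a regular trio satisfies (14) and $WZ=Z^{*T}W$, which give (3). ∎

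**Proof of Proposition 4.** Let $N=4$. The unknowns $W,(x_m),(y_n),X,Z,X^*,Z^*$ have $25+10+4\cdot13=87$ coordinates, and (14) consists of 50 equations. The open set of solutions with $W$ invertible and $K,K^*$ both $R_{II}$ systems is nonempty by Theorem 2. Its dimension is therefore at least 37.

Fix such a solution, and use the notation of Step 1 for $K$. For another solution with the same $(W,x,y)$, the $n$th column $u$ of $WZ$ satisfies $u,xu\in\operatorname{span}(v_{n-1},v_n,v_{n+1})$. For $n\le2$, this forces $u\in\mathcal A'_n=\operatorname{span}(u_0,\dots,u_n)$. Reversing the order of the basis, for $n\ge2$ it forces $u\in\operatorname{span}(u_n,\dots,u_4)$.

So $Z$ has at most $1+2+1+2+1=7$ free parameters, and it determines $X$. The same holds for $Z^*$ and $X^*$. The triples $(W,x,y)$ thus fill a set of dimension at least $37-14=23$.

By Theorem 1, the triples coming from regular trios depend on at most 22 parameters. There are at most 10 for $(F,\psi)$, 3 for a Möbius transformation of $V$, and 9 for rescaling the rows and columns of $W$. Leonard pairs have 4 essential parameters [5], and contribute at most $4+6+9$. ∎
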